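\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}
\usepackage[arrow, matrix]{xy}
\numberwithin{equation}{section}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Spc}{\mathrm{Sp}^G_{\geq 0}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\El}{El}

\begin{document}

\title{Equivariant $\Gamma$-spaces and orthomodular posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For a finite group $G$, Ostermayr proved that $\Gamma$-$G$-spaces model connective genuine $G$-spectra. We show that this remains true for a very small full subcategory of discrete objects, the $\Gamma$-sets of orthogonal tuples in orthomodular posets with $G$-action. If the morphisms are required to preserve the greatest element, one obtains connective $G$-spectra under the sphere spectrum instead. Finally, we show that the finite orthomodular posets give exactly the $G$-spectra with finitely many cells, all of non-negative dimension. The main tool is a version of Kalmbach's construction in which chains are replaced by forests.
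\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Segal~\cite{Segal74} associated a connective spectrum $A(\Sph)$ with every $\Gamma$-space $A$, and Bousfield and Friedlander~\cite{BF} turned this construction into an equivalence of homotopy theories. For a finite group $G$, the corresponding delooping theorem is due to Segal and Shimakawa (cf.~\cite{Shimakawa89},~\cite{MMO}). Building on it, Ostermayr~\cite[Theorem 6.5]{Ostermayr} proved that $A\mapsto A(\Sph)$ identifies the stable homotopy theory of $\Gamma$-$G$-spaces with that of connective genuine $G$-spectra.

One may ask how few $\Gamma$-$G$-spaces are needed for this. Non-equivariantly, those coming from symmetric monoidal categories suffice by a theorem of Thomason (cf.~\cite{Thomason95},~\cite{Mandell}), and so do those coming from multicategories~\cite{JY}. Lenz extended Thomason's theorem to symmetric monoidal categories with $G$-action (cf.~\cite{Lenz1},~\cite{Lenz2}), and a version for categorical Mackey functors is proved in~\cite{CCP}. Another source of $\Gamma$-spaces are topological partial commutative monoids (cf.~\cite{Segal73},~\cite{Shimakawa01}), which produce all connective spectra by a result of Mostovoy~\cite{Mostovoy}. The best known example is Segal's model for connective $K$-theory, made of tuples of pairwise orthogonal subspaces of an inner product space~\cite{Segal77}. In all these models the input has morphisms or a topology in addition to its sum. Discrete $\Gamma$-spaces have mostly been studied as objects of algebra (cf.~\cite{CC},~\cite{BN}).

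We show that an orthogonality relation on a set is enough. An \emph{orthomodular poset} is a bounded poset $M$ with an order reversing involution $x\mapsto x'$ such that $x\vee y$ exists whenever $x\leq y'$, $x\vee x'=1$, and $y=x\vee(x\vee y')'$ whenever $x\leq y$. Elements with $x\leq y'$ are called orthogonal. The tuples of pairwise orthogonal elements form a discrete $\Gamma$-space $NM$. If $G$ acts on $M$, we obtain a genuine $G$-spectrum
\[
K(M)=(NM)(\Sph).
\]
The functor $N$ is fully faithful for the maps which preserve orthogonality and orthogonal joins. Our main result, Theorem~\ref{thm: main}, says that Ostermayr's theorem holds for this full subcategory: \emph{after inverting stable equivalences, $K$ is an equivalence from orthomodular posets with $G$-action to the $\infty$-category of connective genuine $G$-spectra.} With the usual homomorphisms of orthomodular posets, which also preserve $1$, one obtains connective $G$-spectra under $\Sph$ (Theorem~\ref{thm: unital}). Moreover, a $G$-spectrum comes from a finite orthomodular poset if and only if it can be built from finitely many cells of non-negative dimension (Theorem~\ref{thm: finite}).

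We do not know of these statements in the literature even for the trivial group. In that case $\pi_0K(M)$ is the target of the universal group-valued measure on $M$. The closest results concern this group: Greechie~\cite{Greechie} found orthomodular lattices without states, and Navara~\cite{Navara} found one without nonzero group-valued measures. The posets we construct need not be lattices, and we do not know whether lattices would suffice.

Three older ideas enter the proof. Kalmbach~\cite{Kalmbach} glued the Boolean algebras generated by the chains of a lattice, and her construction applies to posets as well (cf.~\cite{Harding}). We replace chains by forests, so that relations of the form $x=y+z$ can be recorded. The poset to which we apply this is modelled on Thomason's homotopy colimit of symmetric monoidal categories~\cite{Thomason82}. Finally, we use acyclic objects in place of cones, as Kan and Thurston~\cite{KT} did for groups.

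Section 2 recalls what we need about $\Gamma$-$G$-spaces. In Section 3 we discuss orthomodular posets, their variant without greatest element, and ways of gluing them. In Section 4 we write any $\Gamma$-$G$-space as a homotopy colimit of finite Boolean algebras along injections. Section 5 contains the main construction, which realizes such a homotopy colimit by a discrete object. The comparison theorems follow in Section 6, and finite objects are treated in Section 7. Two combinatorial proofs are deferred to the appendix.

\section{Recollections on \texorpdfstring{$\Gamma$-$G$-spaces}{Gamma-G-spaces}}

Throughout, $G$ is a finite group and spaces are simplicial sets. Localizations are taken in the sense of $\infty$-categories, and $\Spc$ denotes the $\infty$-category of connective genuine $G$-spectra. For an element $e$ of a poset we write $\dn e=\{f\mid f\leq e\}$.

\subsection{Stable equivalences}

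Let $\Gamma$ be the category of finite based sets $S^+$. A \emph{$\Gamma$-$G$-space} is a functor $A$ from $\Gamma$ to based $G$-spaces with $A(\emptyset^+)=*$. If its values are discrete, it is a \emph{$\Gamma$-$G$-set}. We put $\Gamma^S=\Gamma(S^+,-)$.

For $H\leqslant G$ and a finite $H$-set $S$, the group $H$ acts diagonally on $A(S^+)$. A map is a \emph{level equivalence} if it induces weak equivalences on all the spaces $A(S^+)^H$. It is a \emph{stable equivalence} if it induces isomorphisms on all equivariant homotopy groups of the $G$-spectrum $A(\Sph)$. We call $A$ \emph{acyclic} if $A\to *$ is a stable equivalence.

\begin{Thm}[{\cite[Theorems 6.2 and 6.5]{Ostermayr}}]
\label{thm: ostermayr}
The stable equivalences are the weak equivalences of a model structure on $\Gamma$-$G$-spaces in which $\Gamma^1$ is cofibrant. The functor $A\mapsto A(\Sph)$ induces an equivalence from the localization to $\Spc$.
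\end{Thm}

In the reference this is stated for homotopy categories. The equivalence comes from a Quillen adjunction, so it holds for the localizations.

Level equivalences are stable equivalences, and an injection $A\to A'$ gives a long exact sequence relating the homotopy groups of $A$, $A'$ and $A'/A$ (cf.~\cite[Lemmas 4.12 and 6.6]{Ostermayr}). The \emph{geometric fixed points} of $A$ are the $\Gamma$-spaces
\[
(\Phi^HA)(S^+)=A((S^+)^{\wedge H})^H .
\]
A map $f$ is a stable equivalence if and only if $\Phi^Hf$ is one for all $H\leqslant G$ (cf.~\cite[Proposition 8.1]{Ostermayr}). The functors $\Phi^H$ commute with wedges, finite products, filtered colimits, pushouts along injections and diagonals of simplicial objects. They take an induced object to a wedge of geometric fixed points. The next lemma therefore reduces to the familiar case of the trivial group (cf.~\cite{BF}).

\begin{Lemma}
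\label{lem: formal}
\begin{itemize}
\item[(a)] The map $A\vee A'\to A\times A'$ is a stable equivalence.
\item[(b)] Stable equivalences are preserved by wedges, filtered colimits, diagonals of simplicial objects and induction from subgroups. Pushouts along injections become homotopy pushouts of $G$-spectra.
\end{itemize}
\end{Lemma}

A map $\Gamma^1\to\Gamma^S$ is the same as a subset of $S$.

\begin{Lemma}
\label{lem: triangular}
Let $S$ be a finite $G$-set and let $u\colon T^+\wedge\Gamma^1\to\Gamma^S$ be given by an equivariant family of subsets $(u_t)_{t\in T}$. The spectra of $\Phi^H(T^+\wedge\Gamma^1)$ and $\Phi^H\Gamma^S$ are wedges of sphere spectra indexed by $T^H$ and $S^H$, and $\Phi^Hu$ sends $[t]$ to the sum of the $[s]$ with $s\in u_t\cap S^H$.

In particular, $u$ is a stable equivalence if $S=T$ is a finite $G$-poset and $u_t=\dn t$.
\end{Lemma}
\begin{proof}
We have $\Phi^H(T^+\wedge\Gamma^1)=(T^H)^+\wedge\Gamma^1$. The family of singletons gives a stable equivalence $S^+\wedge\Gamma^1\to\Gamma^S$ by the Wirthm\"uller isomorphism~\cite[Lemma 5.8]{Ostermayr}. The coefficient of $[s]$ is read off from the projection $\Gamma^S\to\Gamma^{\{s\}}$. In the last case all the matrices are unitriangular.
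\end{proof}

\subsection{Homotopy colimits}

An \emph{equivariant diagram} on a small category $I$ with $G$-action is a functor $D$ together with natural isomorphisms $D(i)\to D(gi)$ compatible with the multiplication of $G$. The stabilizer $G_i$ then acts on $D(i)$. For an equivariant diagram of $\Gamma$-spaces, $\hocolim_ID$ denotes the diagonal of
\[
[k]\longmapsto\bigvee_{i_0\to\dots\to i_k}D(i_0),
\]
which is a $\Gamma$-$G$-space.

\begin{Def}
A \emph{cover} of a $\Gamma$-$G$-space $A$ is an increasing family of sub-$\Gamma$-spaces $A_\lambda$, indexed by a $G$-poset, such that $gA_\lambda=A_{g\lambda}$ and such that for every simplex $a\neq *$ of any $A(S^+)$ there is a least $\lambda$ with $a\in A_\lambda(S^+)$.
\end{Def}

\begin{Lemma}
\label{lem: cover}
\begin{itemize}
\item[(a)] A map of equivariant diagrams which is a $G_i$-stable equivalence at every object $i$ induces a stable equivalence of homotopy colimits.
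\item[(b)] For a cover, $\hocolim_\lambda A_\lambda\to A$ is a level equivalence.
\item[(c)] A map $A\to A'$ which restricts to $G_\lambda$-stable equivalences $A_\lambda\to A'_\lambda$ between the members of two covers is a stable equivalence.
\end{itemize}
\end{Lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem: formal}(b). For (b), fix a finite $H$-set $S$ and a simplicial degree, and take $H$-fixed points. The fiber over $a\neq *$ is the nerve of the poset of $H$-fixed $\lambda$ with $a\in A_\lambda(S^+)$. This poset has a least element. Part (c) follows from (a) and (b).
\end{proof}

\section{Orthomodular posets and their \texorpdfstring{$\Gamma$-sets}{Gamma-sets}}

\subsection{Logics}

A \emph{partial commutative monoid} is a set $M$ with an element $0$ and a partially defined commutative sum, such that $0+x=x$ for all $x$, and $(x+y)+z=x+(y+z)$ in the sense that if one side is defined, so is the other and they agree. Thus it makes sense to call a finite family \emph{summable}. We write $x\perp y$ if $x+y$ is defined, and $x\leq z$ if $x$ is a summand of $z$. A map is \emph{additive} if it preserves $0$, summable pairs and their sums.

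The \emph{nerve} $NM$ is the $\Gamma$-set whose value at $S^+$ is the set of summable families $(x_s)_{s\in S}$, with based maps acting by summation over fibers. The functor $N$ is fully faithful: a map of nerves is determined by its value at $1^+$, and its value at $2^+$ shows that the latter is additive. If $2^S$ denotes the power set of $S$ under disjoint union, then $N2^S=\Gamma^S$.

\begin{Def}
A \emph{logic} is a partial commutative monoid such that
\begin{itemize}
\item[(L1)] $x+y=x+z$ implies $y=z$,
\item[(L2)] $x\perp x$ implies $x=0$,
\item[(L3)] any three pairwise summable elements are summable, and
\item[(L4)] if $x\perp y$ and $x,y\leq z$, then $x+y\leq z$.
\end{itemize}
\end{Def}

In a logic, $\leq$ is a partial order. Its minimal nonzero elements are the \emph{atoms}. Orthomodular posets are the same as logics with a greatest element, the sum being the join of orthogonal elements (cf.~\cite{FB}). The variant without greatest element goes back to Mayet-Ippolito~\cite{MI}.

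We will use the following criterion. Suppose a partial commutative monoid satisfies (L2) and (L3) and has an element $1$ such that every $x$ has exactly one \emph{complement} $x'$ with $x+x'=1$. Then it is an orthomodular poset. Indeed, if $x+y=w$, then $y$ is the complement of $x+w'$, which gives (L1). Axiom (L4) follows from (L3) for $x$, $y$ and $z'$.

A \emph{Boolean subring} of a logic $M$ is the image of an injective additive map $2^S\to M$, with $S$ finite. By (L1) and (L2), the nonzero entries of a summable family are the atoms of a Boolean subring. By (L2), two elements of a Boolean subring $B$ which are summable, or comparable, in $M$ are so in $B$. Hence the nerves of the Boolean subrings form a cover of $NM$.

\subsection{Two ways of gluing}

An \emph{ideal} of a logic is a nonempty subset closed under summands and under those sums which are defined. In both lemmas below, a sum is defined in the union if it is defined in one of the pieces.

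\begin{Lemma}
\label{lem: ideal gluing}
Let $M_1$ and $M_2$ be logics whose intersection is a common ideal $I$. Then $M_1\cup M_2$ is a logic containing $M_1$ and $M_2$ as ideals, and its nerve is the pushout $NM_1\cup_{NI}NM_2$.
\end{Lemma}
\begin{proof}
If a family is summable in $M_1$ and its sum lies in $M_2$, then the family lies in $I$, and vice versa. By induction, every iterated sum is computed within one piece. This gives associativity, the description of the nerve, and the claim about ideals. Axioms (L1), (L2) and (L4) concern the summands of a single element, so they are inherited. No element of $M_1\setminus I$ is summable with an element of $M_2\setminus I$, so (L3) is inherited too.
\end{proof}

The second lemma is a form of Greechie's pasting~\cite{Greechie}.

\begin{Lemma}
\label{lem: pasting}
Let $U$ be a union of orthomodular posets $U_i$. Assume that for $i\neq j$ the intersection $U_i\cap U_j$ is a common Boolean subalgebra $\{0,a_{ij},a_{ij}',1\}$, where $a_{ij}=a_{ji}$ is zero or an atom of both pieces. Assume also that $a_{ij}$, $a_{jk}$ and $a_{ik}$ are never three distinct nonzero elements. Then $U$ is an orthomodular poset and $NU=\bigcup_iNU_i$.
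\end{Lemma}
\begin{proof}
Suppose a family has sum $w$ in $U_i$, and $w+z$ is defined in $U_j$ with $j\neq i$. If $w\in\{0,a_{ij}\}$, then the family lies in $U_i\cap U_j$. Otherwise $w\in\{a_{ij}',1\}$, so $z\in\{0,a_{ij}\}$. Again every iterated sum is computed within one piece. Axiom (L2) and the uniqueness of complements are clear.

Let $x$, $y$, $z$ be nonzero, with $x\perp y$ in $U_i$, $y\perp z$ in $U_j$ and $x\perp z$ in $U_k$. If two of the indices agree, the three elements are pairwise summable in that piece, and hence summable. Suppose the indices are distinct. If $x$ were $a_{ik}'$, then $y=z=a_{ik}$, contradicting (L2). So $x=a_{ik}$, and likewise $y=a_{ij}$ and $z=a_{jk}$. These elements are distinct by (L2), which is excluded.
\end{proof}

The following example is constructed in Section~\ref{subsec: acyclic}. We fix it, together with one of its atoms, for the rest of the paper.

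\begin{Prop}
\label{prop: Z}
There is a finite orthomodular poset $Z$ with $0\neq1$ such that $NZ$, with the trivial $G$-action, is acyclic.
\end{Prop}

\subsection{Adding a greatest element}

\begin{Prop}
\label{prop: top}
Let $L$ be a logic with $G$-action, and let $x\in L^G$ be zero or an atom of $L$. There is an orthomodular poset $U(L,x)\supset L$ with $G$-action such that
\begin{itemize}
\item[(a)] $NL\to NU(L,x)$ is a stable equivalence,
\item[(b)] $U(L,x)$ is finite if $L$ is, and
\item[(c)] an additive $G$-map $\varepsilon$ from $L$ to an orthomodular poset with $\varepsilon(x)=1$ has a natural additive extension to $U(L,x)$ which preserves $1$.
\end{itemize}
In each of the two cases, $U(L,x)$ is functorial for additive maps preserving $x$, and the induced maps preserve $1$.
\end{Prop}
\begin{proof}
We start with the usual unitization $\widehat L=L\sqcup\{z'\mid z\in L\}$ (cf.~\cite{MI}). Its sums are those of $L$ together with $y+z'=(z-y)'$ for $y\leq z$. The element $1=0'$ has unique complements, and (L3) for $\widehat L$ amounts to (L3) and (L4) for $L$. So $\widehat L$ is an orthomodular poset.

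We claim that the map
\begin{equation}
\label{eq: unitization}
NL\vee\Gamma^1\longrightarrow N\widehat L
\end{equation}
given by the inclusion and the element $1$ is a stable equivalence. As $B$ runs through the Boolean subrings of $L$, the two sides are covered by the $NB\vee\Gamma^1$ and the $N\widehat B$. Here the least $B$ for a summable family $(y_1,\dots,y_n,z')$ is generated by the $y_i$ and $z-\sum y_i$. For $B=2^S$ we have $\widehat B=2^{S\sqcup\{\infty\}}$, and Lemma~\ref{lem: triangular} applies to the poset $S\sqcup\{\infty\}$ with greatest element $\infty$. The claim follows from Lemma~\ref{lem: cover}(c).

Now put $B=\{0,x\}$. Let $U=U(L,x)$ be the union of $\widehat L$ and $B\times Z$ along $\widehat B\cong B\times\{0,1\}$, where $x$ and $x'$ correspond to $(x,0)$ and $(0,1)$. This is an orthomodular poset by Lemma~\ref{lem: pasting}, and $NU/NL$ is the pushout of the injections
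\[
N\widehat L/NL\longleftarrow N\widehat B/NB\longrightarrow N(B\times Z)/NB.
\]
The left map is a stable equivalence by \eqref{eq: unitization}, and the right term is acyclic by Lemma~\ref{lem: formal}(a). This proves (a). For (c), send $z'$ to $\varepsilon(z)'$ and $(b,w)\in B\times Z$ to $\varepsilon(b)$. The remaining claims are clear.
\end{proof}

\section{Diagrams of Boolean algebras}

Let $\B$ be the category of nonempty finite sets in which a morphism $S\to T$ is an injective additive map $2^S\to2^T$. These are the inverse image maps of the based surjections $T^+\to S^+$. They preserve and reflect both inclusion and disjointness.

By a \emph{presheaf} we mean a functor $Y$ from $\B^{\mathrm{op}}$ to unbased $G$-spaces. Level equivalences of presheaves are defined by means of the spaces $Y(S)^H$ for nonempty finite $H$-sets $S$. A presheaf gives a $\Gamma$-$G$-space
\[
Y^\flat(S^+)=\Big(\bigsqcup_{\emptyset\neq T\subset S}Y(T)\Big)^+ .
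\]
A based map $f$ acts on the summand $Y(T)$ through the surjection $T^+\to f(T^+)$, and sends it to the basepoint if $f(T^+)$ is a point. The functor $(-)^\flat$ preserves colimits, injections and level equivalences. It takes the representable presheaf $y(S)$ to $\Gamma^S$. Conversely, a $\Gamma$-$G$-space $A$ restricts to a presheaf $A|_\B$.

\begin{Lemma}
\label{lem: flat}
The map $(A|_\B)^\flat\to A$ induced by the inclusions $T\subset S$ is a stable equivalence.
\end{Lemma}
\begin{proof}
Let $P=*^\flat$, so that $P(S^+)$ is the set of subsets of $S$. Union makes $P$ a commutative monoid with respect to the cartesian product. By Lemma~\ref{lem: formal}(a), the composite of the diagonal and the union induces multiplication by $2$ on homotopy groups. This composite is the identity, so $P$ is acyclic.

The elements of $A'=(A|_\B)^\flat$ at $S^+$ are the pairs $(T,a)$ with $T\subset S$ and $a\in A(T^+)$. The monoid $P$ acts on $A'$ by enlarging $T$. Let $A''$ be the diagonal of the bar construction $[k]\mapsto A'\times P^k$. Our map factors as $A'\to A''\to A$, and the first map is a stable equivalence by Lemma~\ref{lem: formal}.

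For a finite $H$-set $S$ and a fixed simplicial degree $n$, the $H$-fixed points of the bar construction form the nerve of the translation category of $P(S^+)^H$ acting on $A'(S^+)^H_n$. The projection of this category to the discrete category $A(S^+)_n^H$ has the section $a\mapsto(S,a)$. The absorbing element $S$ of the monoid gives a natural transformation from the identity to the other composite. Hence $A''\to A$ is a level equivalence.
\end{proof}

\begin{Def}
A \emph{Boolean diagram} is an equivariant diagram $F\colon I\to\B$. It is a \emph{flag diagram} if $I$ is the poset of nonempty faces of a flag simplicial complex with $G$-action. A morphism of flag diagrams is a simplicial $G$-map along which one diagram pulls back to the other.
\end{Def}

Recall that a complex is flag if every finite set of pairwise adjacent vertices is a face. A Boolean diagram determines a presheaf $Y_F$, whose value at $S$ is the nerve of the comma category $S\downarrow F$. Its $k$-simplices are $\bigsqcup_{i_0\to\dots\to i_k}y(F(i_0))$, so
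\begin{equation}
\label{eq: YF}
Y_F^\flat=\hocolim_{i\in I}\Gamma^{F(i)} .
\end{equation}
The next lemma is a standard subdivision argument, which we give in Section~\ref{subsec: subdivision}.

\begin{Lemma}
\label{lem: subdivision}
For a small category $I$ with $G$-action there is a $G$-functor $\pi$ from the face poset of a flag complex $X$ to $I$ such that $Y_{F\pi}\to Y_F$ is a level equivalence for every Boolean diagram $F$ on $I$. One can choose $X$ and $\pi$ naturally in $I$, with a natural choice of a vertex over each object. Alternatively, if $I$ is a finite poset, one can choose $X$ finite.
\end{Lemma}

\begin{Prop}
\label{prop: diagram}
There is a functor $A\mapsto F_A$ from $\Gamma$-$G$-spaces to flag diagrams together with a natural stable equivalence
\[
\hocolim_\tau\Gamma^{F_A(\tau)}\longrightarrow A .
\]
Every vertex $a$ of $A(1^+)^G$ determines naturally a $G$-fixed vertex $\tau_a$ such that $F_A(\tau_a)$ is a point and the resulting map $\Gamma^1\to A$ is $a$.
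\end{Prop}
\begin{proof}
Fix a $G$-set $\mathcal U$ containing infinitely many copies of every orbit, and put $Y=A|_\B$. Let $I$ be the category of triples $(S,n,a)$, where $S\subset\mathcal U$ is finite and nonempty and $a\in Y(S)_n$. A morphism is a morphism in $\B\times\Delta$ along which the second element pulls back to the first. The group acts on $I$ through $\mathcal U$ and $Y$, and $F(S,n,a)=S$ is a Boolean diagram.

Sending $((S,n,a),\varphi\colon T\to S)$ to $(n,\varphi^*a)$ defines a functor from $T\downarrow F$ to the category of simplices of $Y(T)$. Let $T$ be an $H$-set, which we may take to be an $H$-subset of $\mathcal U$. On $H$-fixed points the functor has the left adjoint $(n,a)\mapsto((T,n,a),\id)$. Composing with the last vertex map, we get a natural level equivalence $Y_F\to Y$.

Put $F_A=F\pi$ and apply Lemma~\ref{lem: subdivision}, \eqref{eq: YF} and Lemma~\ref{lem: flat}. For $\tau_a$ take the vertex over $(\{u\},0,a)$, where $u\in\mathcal U^G$ is chosen once and for all.
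\end{proof}

\section{The logic of a flag diagram}

The purpose of this section is to realize the homotopy colimit \eqref{eq: YF} by a logic. We first express it as the quotient of a logic $Q$ by an ideal $I$, and then embed $I$ as an ideal in an acyclic logic.

\subsection{A Kalmbach construction for forests}

\begin{Def}
An \emph{orthogonality poset} is a poset $C$ with a symmetric irreflexive relation $\perp$ such that $e\leq f$ and $f\perp g$ imply $e\perp g$. Two elements are \emph{compatible} if they are comparable or orthogonal. A \emph{nest} is a finite set of pairwise compatible elements.
\end{Def}

Orthogonal elements have no common lower bound. So the members of a nest $\F$ above any given element form a chain, and $\F$ is a forest. The \emph{parent} $p(e)$ of $e\in\F$ is the least member of $\F$ strictly above $e$, if there is one.

Let $B(\F)$ be the ring of subsets of $C$ generated by the sets $\dn e$ with $e\in\F$. Its atoms are the sets
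\[
a_e=\dn e\setminus\bigcup_{f\in\F,\ f<e}\dn f\qquad(e\in\F),
\]
which are nonempty as $e\in a_e$. Thus $B(\F)\cong 2^\F$. We define
\[
Q(C)=\bigcup_{\F}B(\F).
\]
The indicator functions $1_{\dn e}$, $e\in C$, are linearly independent. So for $x\in Q(C)$ there is a unique expression $1_x=\sum c_e1_{\dn e}$. We call $\partial x=\{e\mid c_e\neq0\}$ the \emph{boundary} of $x$. Then $x\in B(\F)$ if and only if $\partial x\subset\F$, and in this case
\begin{equation}
\label{eq: coefficient}
c_e=1_x(e)-1_x(p(e))\qquad(e\in\F),
\end{equation}
where the second term is zero if $e$ has no parent. We declare $x,y\in Q(C)$ to be summable, with sum $x\cup y$, if they are disjoint and $\partial x\cup\partial y$ is a nest.

\begin{Lemma}
\label{lem: inside}
Let $w\in Q(C)$.
\begin{itemize}
\item[(a)] If $w=x+y$, then $\partial x\setminus\partial w$ is contained in $w$.
\item[(b)] If $w\perp z$, then $\partial z\setminus\partial w$ is disjoint from $w$.
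\item[(c)] If $e\in w$ and $f\notin w$ are both compatible with all elements of $\partial w$, then they are compatible with each other.
\end{itemize}
\end{Lemma}
\begin{proof}
For (a), apply \eqref{eq: coefficient} to the nest $\partial x\cup\partial y$. If $e\in\partial x\setminus\partial w$, then $x$ contains one of $e$ and $p(e)$, while $w$ contains both or neither. As $x\subset w$, it contains both. The same argument for the nest $\partial w\cup\partial z$ gives (b).

For (c), since $w\in B(\partial w)$, some $r\in\partial w$ lies above exactly one of $e$ and $f$. By symmetry suppose $e\leq r$ and $f\not\leq r$. Then $r<f$ or $r\perp f$, and so $e<f$ or $e\perp f$.
\end{proof}

\begin{Prop}
\label{prop: Q}
Let $C$ be an orthogonality poset with $G$-action.
\begin{itemize}
\item[(a)] $Q(C)$ is a logic, and the $NB(\F)$ form a cover of $NQ(C)$.
\item[(b)] $Q$ is functorial for maps preserving $\leq$ and $\perp$.
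\item[(c)] The map $C^+\wedge\Gamma^1\to NQ(C)$ given by $e\mapsto\dn e$ is a stable equivalence.
\end{itemize}
\end{Prop}
\begin{proof}
Suppose $w=x+y$ and $w\perp z$. Every element of $\partial x\cup\partial y\cup\partial z$ is compatible with $\partial w$, so this union is a nest by Lemma~\ref{lem: inside}. Hence $x$, $y$ and $z$ are disjoint elements of one $B(\F)$, and the sum is associative. Axioms (L1) and (L2) hold for disjoint unions of sets. Being a nest is a pairwise condition, so in (L3) and (L4) the three elements lie in one $B(\F)$, where the axioms hold. For the same reason the boundaries of a summable family form a nest, which is the least one whose ring contains the family. This proves (a).

Given $\varphi\colon C\to D$, let $\varphi_*$ be the linear map with $\varphi_*1_{\dn e}=1_{\dn\varphi(e)}$. Fix a nest $\F$ and $d\in D$. The set of $e\in\F$ with $d\leq\varphi(e)$ is closed upwards and contains no orthogonal pair. So it is empty or consists of the members above some $e_d\in\F$. Accordingly, for $x\in B(\F)$ the value of $\varphi_*1_x$ at $d$ is $0$ or $1_x(e_d)$. Hence $\varphi_*$ restricts to an additive map $B(\F)\to B(\varphi\F)$, which gives (b).

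By Lemma~\ref{lem: cover}(c), it suffices to prove (c) for the maps $\F^+\wedge\Gamma^1\to NB(\F)\cong\Gamma^\F$. This is Lemma~\ref{lem: triangular}.
\end{proof}

\subsection{Comparison with the homotopy colimit}

Now let $F$ be a flag diagram. Let $C$ be the set of pairs $(\sigma,u)$, where $\sigma$ is a face and $\emptyset\neq u\subset F(\sigma)$. We put
\begin{itemize}
\item $(\sigma,u)\leq(\tau,v)$ if $\sigma\subset\tau$ and the image of $u$ in $2^{F(\tau)}$ is contained in $v$;
\item $(\sigma,u)\perp(\tau,v)$ if $\sigma\cup\tau$ is a face and the images of $u$ and $v$ in $2^{F(\sigma\cup\tau)}$ are disjoint.
\end{itemize}
The maps of the diagram reflect disjointness, so $C$ is an orthogonality poset. Write $Q=Q(C)$. For a face $\tau$, let $C_\tau$ be the set of $(\sigma,u)$ with $\sigma\subset\tau$, and let $Q_\tau$ consist of the $x\in Q$ with $\partial x\subset C_\tau$. Since the complex is flag, the union of the faces occurring in a nonempty nest is a face. Hence the $NQ_\tau$ form a cover of $NQ$.

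For $e=(\sigma,u)\in C_\tau$, let $u_e\subset F(\tau)$ be the image of $u$. The linear map $1_{\dn e}\mapsto1_{u_e}$ sends the atoms $a_e$ of $B(\F)$, for a nest $\F\subset C_\tau$, to the pairwise disjoint sets
\[
u_e\setminus\bigcup_{f\in\F,\ f<e}u_f .
\]
It therefore defines an additive map $\mu_\tau\colon Q_\tau\to2^{F(\tau)}$. These maps are natural in $\tau$. As the maps of the diagram are injective, the condition $\mu_\tau(x)=\emptyset$ does not depend on $\tau$. It defines an ideal $I\subset Q$, and we put $I_\tau=I\cap Q_\tau$.

\begin{Prop}
\label{prop: local}
The map $\mu_\tau\colon NQ_\tau/NI_\tau\to\Gamma^{F(\tau)}$ is a $G_\tau$-stable equivalence.
\end{Prop}
\begin{proof}
We compare both sides with a third $\Gamma$-space. For $D\subset C_\tau$, consider the pairs $(O,\lambda)$, where $O\subset D$ is a set of pairwise orthogonal elements and $\lambda\colon O\to S$ is a map. The \emph{value} of such a pair is the family of disjoint sets
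\[
\Big(\bigcup_{\lambda(e)=s}u_e\Big)_{s\in S}\in\Gamma^{F(\tau)}(S^+).
\]
We write $(O,\lambda)\leq(O',\lambda')$ if the values agree and every element of $O$ lies below an element of $O'$. Let $E(D)(S^+)$ be the nerve of this poset. A based map acts by composing with $\lambda$ and discarding the elements sent to the basepoint.

The value defines a map $E(C_\tau)\to\Gamma^{F(\tau)}$. Its fiber over $(v_s)$ has a greatest element, formed by the $(\tau,v_s)$ with $v_s\neq\emptyset$. So this map is a level equivalence. The union of the sets $O$ in a chain is a nest, so the $E(\F)$ form a cover of $E(C_\tau)$.

Put $\bar B(\F)=\mu_\tau B(\F)$ and $I(\F)=I\cap B(\F)$. We obtain a commutative diagram
\[
\xymatrix@C=1.2em{
\hocolim_\F NB(\F)/NI(\F)\ar[r]\ar[d]_{\simeq}&\hocolim_\F N\bar B(\F)\ar[d]&\hocolim_\F E(\F)\ar[l]\ar[d]^{\simeq}\\
NQ_\tau/NI_\tau\ar[r]&\Gamma^{F(\tau)}&E(C_\tau),\ar[l]_{\simeq}
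}
\]
where $\F$ runs through the nests in $C_\tau$. By Lemma~\ref{lem: cover}(a), it remains to show that the two upper maps are stable equivalences for each single $\F$, with respect to its stabilizer.

Let $\F^\circ$ be the set of $e\in\F$ with $\mu_\tau(a_e)\neq\emptyset$. Then $\bar B(\F)\cong2^{\F^\circ}$ and $B(\F)\cong I(\F)\times\bar B(\F)$. So the left map is a stable equivalence by Lemma~\ref{lem: formal}(a).

For the right map, let $(O,\lambda)$ be a vertex of $E(\F)$. Let $\rho(O)$ be the set of maximal elements among those members of $\F^\circ$ which lie below a member of $O$, with the inherited labels. By induction on $e\in\F$, the set $u_e$ is the union of the $u_f$ with $f\leq e$ and $f\in\F^\circ$. Hence $\rho(O)\leq O$.

We claim that $O\leq O'$ implies $\rho(O)=\rho(O')$. Suppose that $f\in\F$ lies below a member of $O'$ but below no member of $O$. Then $u_f$ is contained in the union of the $u_e$ with $e\in O$, and each such $e$ satisfies $e<f$ or $e\perp f$. So $f\notin\F^\circ$, which proves the claim.

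Thus every component of our poset has a least element, and these are exactly the pairs with $O\subset\F^\circ$. They form a sub-$\Gamma$-set $E^\circ$ whose inclusion into $E(\F)$ is a level equivalence. It is covered by the $\Gamma^O$, where $O\subset\F^\circ$ is pairwise orthogonal. By Lemmas~\ref{lem: triangular} and~\ref{lem: cover}(c), the first map in
\[
(\F^\circ)^+\wedge\Gamma^1\longrightarrow E(\F)\longrightarrow N\bar B(\F)\cong\Gamma^{\F^\circ}
\]
is therefore a stable equivalence. The composite sends $e$ to $\{f\in\F^\circ\mid f\leq e\}$, so it is a stable equivalence by Lemma~\ref{lem: triangular}. Hence so is the second map.
\end{proof}

\subsection{A cone on the ideal}

\begin{Prop}
\label{prop: cone}
There is a logic $R$ with $G$-action which contains $I$ as an ideal and has acyclic nerve. It is functorial in the flag diagram, and finite if the complex is finite.
\end{Prop}
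\begin{proof}
Let $\widetilde C$ be obtained from $C$ by adding, for each $e\in C$, a new minimal element $e^-$, with $e^-<f$ if and only if $f\in C$ and $e\leq f$. Pull back the relation $\perp$ along the monotone retraction $\widetilde C\to C$ with $e^-\mapsto e$. Then $\widetilde C$ is an orthogonality poset, and $Q$ is identified with the set of elements of $Q(\widetilde C)$ whose boundary lies in $C$.

We show that $I$ is an ideal of $Q(\widetilde C)$. Let $x$ be a summand of $w\in I$, and suppose $e^-\in\partial x$. By Lemma~\ref{lem: inside}(a) we have $e^-\in w$. Hence $e\in w$, because $e$ and $e^-$ lie below the same elements of $\partial w$. As $e^-$ is compatible with $\partial w$, each $r\in\partial w$ satisfies $e\leq r$ or $e\perp r$. So $\partial w\cup\{e\}$ is a nest in $C$ in which $e$ is minimal, and $\dn e$ is a summand of $w$ in $Q$. This is impossible, since $\mu_\tau(\dn e)=u_e\neq\emptyset$. Thus all summands of $w$ lie in $Q$, and hence in $I$. Closure under sums is clear.

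For $e\in C$, both $\{e^-\}$ and $\dn e\setminus\{e^-\}$ are atoms of $Q(\widetilde C)$. This is clear for the first. The second has boundary $\{e,e^-\}$, and $e$ is its only element which is compatible with $e^-$. By Lemma~\ref{lem: inside}(a) its summands lie in $B(\{e,e^-\})$, where it is an atom.

Let $T\cong C\sqcup C$ be the $G$-set of these atoms. By Proposition~\ref{prop: Q}(c), the spectrum of $\Phi^HNQ(\widetilde C)$ is a wedge of spheres with basis $[e]$, $[e^-]$ for $e\in C^H$. The elements of $T^H$ represent $[e^-]$ and $[e]-[e^-]$, which is another basis. Therefore $T^+\wedge\Gamma^1\to NQ(\widetilde C)$ is a stable equivalence.

For each $t\in T$, the set $\{0,t\}$ is an ideal. Glue a copy of $Z$ to $Q(\widetilde C)$ along it, identifying $t$ with the chosen atom of $Z$. By Lemma~\ref{lem: ideal gluing} and passage to a directed union, the result $R$ is a logic which contains $Q(\widetilde C)$, and hence $I$, as an ideal. Its nerve is the pushout of the injections
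\[
NQ(\widetilde C)\longleftarrow T^+\wedge\Gamma^1\longrightarrow T^+\wedge NZ,
\]
which is acyclic. A morphism of flag diagrams induces a map of the posets $\widetilde C$. The induced map of logics preserves $I$ and both kinds of atoms in $T$, so $R$ is functorial.
\end{proof}

Let $L(F)$ be the union of $Q$ and a separate copy of $R$, identified along $I$ only. It is a logic by Lemma~\ref{lem: ideal gluing}.

\begin{Thm}
\label{thm: hocolim}
For every flag diagram $F$ there are natural stable equivalences
\[
NL(F)\longrightarrow NQ/NI\longleftarrow\hocolim_\tau NQ_\tau/NI_\tau\longrightarrow\hocolim_\tau\Gamma^{F(\tau)},
\]
and the middle map is a level equivalence. If the complex is finite, so is $L(F)$.
\end{Thm}
\begin{proof}
The first map collapses the acyclic subobject $NR$. The second comes from a cover. The third is a stable equivalence by Proposition~\ref{prop: local} and Lemma~\ref{lem: cover}(a).
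\end{proof}

\section{Stable comparison}

We call an additive $G$-map of logics a \emph{stable equivalence} if its nerve is one. For a $\Gamma$-$G$-space $A$ we abbreviate $L(A)=L(F_A)$.

\begin{Prop}
\label{prop: resolution}
There is a natural chain of stable equivalences between $NL(A)$ and $A$. For $\Gamma$-$G$-sets $A$, it yields a natural stable equivalence $\varepsilon\colon NL(A)\to A$.
\end{Prop}
\begin{proof}
Combine Theorem~\ref{thm: hocolim} with Proposition~\ref{prop: diagram}. The only backward map is a level equivalence onto a $\Gamma$-$G$-set, so it is the projection onto path components. If $A$ is discrete, the map from its source to $A$ factors uniquely through it.
\end{proof}

\begin{Thm}
\label{thm: main}
Consider the category of orthomodular posets with $G$-action and additive $G$-maps. The functor $K$ induces an equivalence from its localization at the stable equivalences to $\Spc$.
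\end{Thm}
\begin{proof}
By Proposition~\ref{prop: resolution}, the functor $L$ from $\Gamma$-$G$-spaces to logics with $G$-action preserves stable equivalences, and $NL$ is connected to the identity by natural stable equivalences. As $N$ is fully faithful, $\varepsilon$ gives a natural stable equivalence $L(NM)\to M$ of logics. So $N$ and $L$ induce inverse equivalences of the localizations.

By Proposition~\ref{prop: top}, the natural map $M\to U(M,0)$ is a stable equivalence from any logic to an orthomodular poset. Hence the inclusion of orthomodular posets into logics induces an equivalence of the localizations as well. We conclude by Theorem~\ref{thm: ostermayr}.
\end{proof}

A \emph{homomorphism} of orthomodular posets is an additive map which preserves $1$, and hence complements. The element $1$ defines a map $\Sph\to K(M)$ which is natural for homomorphisms.

\begin{Thm}
\label{thm: unital}
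Consider the category of orthomodular posets with $G$-action and equivariant homomorphisms. The functor $K$ induces an equivalence from its localization at the stable equivalences to the slice $\infty$-category $(\Spc)_{\Sph/}$.
\end{Thm}
\begin{proof}
A $\Gamma$-$G$-space under $\Gamma^1$ is a pair $(A,a)$, where $a$ is a vertex of $A(1^+)^G$. Since $\Gamma^1$ is cofibrant, Theorem~\ref{thm: ostermayr} shows that these pairs localize to $(\Spc)_{\Sph/}$ (cf.~\cite[Corollary 7.6.13]{Cisinski}). We construct a homotopy inverse of $M\mapsto(NM,1)$.

The vertex $\tau_a$ of Proposition~\ref{prop: diagram} gives a minimal element $e=(\tau_a,F_A(\tau_a))$ of $C$. So $x_a=\{e\}$ is a $G$-fixed atom of $Q$, and hence of $L(A)$. Put
\[
\Psi(A,a)=U(L(A),x_a).
\]
The chain of Proposition~\ref{prop: resolution} is a chain under $\Gamma^1=NQ_{\tau_a}$ from $(NL(A),x_a)$ to $(A,a)$.

Let $B=\{0,x_a\}$, and let $W$ be the pushout of $N\Psi(A,a)$ along the projection $N(B\times Z)\to NB$. The projection is a stable equivalence, and so is $N\Psi(A,a)\to W$. The elements $1$ and $x_a$ have the same image in $W$. We get natural stable equivalences
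\[
(N\Psi(A,a),1)\longrightarrow(W,x_a)\longleftarrow(NL(A),x_a).
\]
Thus $\Psi$ preserves stable equivalences and $N\Psi$ is connected to the identity.

For an orthomodular poset $M$, the map $\varepsilon\colon L(NM)\to M$ sends $x_1$ to $1$. By Proposition~\ref{prop: top} it extends to a natural homomorphism $\Psi(NM,1)\to M$, which is a stable equivalence by two out of three.
\end{proof}

\begin{Rmk}
The classical examples of orthomodular posets do not suffice. A nonzero Boolean algebra, or more generally any orthomodular poset with a state, has an additive map to $\mathbb R$ sending $1$ to $1$. Then the class of $1$ has infinite order in the underlying group $\pi_0K(M)$. So the theorems fail for any class in which all nonzero members have a state.
\end{Rmk}

\section{Finite \texorpdfstring{$G$-spectra}{G-spectra}}

The logic $L(A)$ is always infinite. With some choices one can do better.

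\begin{Thm}
\label{thm: finite}
A $G$-spectrum is equivalent to $K(M)$ for a finite orthomodular poset $M$ with $G$-action if and only if it can be built from finitely many cells of type $G/H^+\wedge S^n$ with $n\geq0$.
\end{Thm}

The level equivalences of presheaves are the weak equivalences of the usual projective model structure. Its generating cofibrations are the maps
\[
(G\times_Hy(S))\times\partial\Delta^n\longrightarrow(G\times_Hy(S))\times\Delta^n
\]
for nonempty finite $H$-sets $S$. The space of maps from $G\times_Hy(S)$ to $Y$ is $Y(S)^H$, and pushouts along injections are homotopy pushouts. A \emph{finite complex} is a presheaf built from finitely many of these cells.

\begin{Lemma}
\label{lem: finite poset}
Every finite complex is level equivalent to $Y_F$ for a Boolean diagram $F$ on a finite poset.
\end{Lemma}
\begin{proof}
We use induction on the number of cells. Let $F$ be a diagram on a finite poset $P$. A further cell is attached along a homotopy class of maps from $\partial\Delta^n$ to the nerve of the finite poset $(S\downarrow F)^H$. By simplicial approximation, this class is represented by a monotone map $v\mapsto(p_v,\varphi_v\colon S\to F(p_v))$ on the face poset $V$ of a subdivision of $\partial\Delta^n$.

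Let $P'=P\sqcup G/H\times(V\sqcup\{\infty\})$. In addition to the orders of $P$ and the copies of $V$, put $(gH,v)<(gH,\infty)$, and $(gH,v)<p$ if $gp_v\leq p$. Extend $F$ to a diagram $F'$ whose value at the new elements over $gH$ is $gH\times_HS$, using the translates of the $\varphi_v$. Then $Y_{F'}$ is a union of two mapping cylinders, and is the required homotopy pushout.
\end{proof}

The next proof uses the equivariant group completion theorem (cf.~\cite{MMO}). It says the following. Let $A$ be \emph{special}, that is, $A(S^+)^H\to(A(1^+)^S)^H$ is a weak equivalence for all finite $H$-sets $S$. Then the map $A(1^+)^H\to(\Omega^\infty A(\Sph))^H$ is a group completion. In particular, on homology with field coefficients it is the localization at $\pi_0$.

\begin{Lemma}
\label{lem: finite complex}
Every $G$-spectrum with finitely many cells, all of non-negative dimension, is equivalent to $Y^\flat(\Sph)$ for a finite complex $Y$ with $Y(1)^G\neq\emptyset$.
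\end{Lemma}
\begin{proof}
For the zero spectrum take the double mapping cylinder of
\[
y(1)\longleftarrow y(1)\sqcup y(1)\sqcup y(1)\longrightarrow y(2),
\]
where the right map is given by the three nonempty subsets of a two element set. The associated $\Gamma$-$G$-space is acyclic by Lemma~\ref{lem: triangular}, since $(1,1,0)$, $(1,0,1)$ and $(1,1,1)$ form a basis of $\Z^3$.

Suppose that $E=Y^\flat(\Sph)$ with $Y$ as in the statement. A $0$-cell is added by taking the disjoint union with $G/H\times y(1)$. It remains to realize the cofiber of a class $\alpha\in\pi_n^HE$ with $n\geq0$.

Consider, for all subgroups $H$ and nonempty finite $H$-sets $S$, the maps
\[
G\times_H(S\times y(1))\to G\times_Hy(S),\qquad G/H\times(y(1)\sqcup y(1))\to G/H\times y(2).
\]
The first is given by the singletons, the second by the subsets $\{1\}$ and $\{1,2\}$. Let $J$ consist of the pushout products of their mapping cylinder inclusions with the maps $\partial\Delta^k\to\Delta^k$, together with the products of the $G\times_Hy(S)$ with horn inclusions. Up to isomorphism, $J$ is a countable set of relative cell complexes between finite complexes. By Lemmas~\ref{lem: formal} and~\ref{lem: triangular}, the functor $(-)^\flat$ takes them to injective stable equivalences.

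A finite complex poses only countably many extension problems with respect to $J$. Solving them one at a time, we obtain finite complexes $Y=Y_0\subset Y_1\subset\cdots$ such that each $Y_m^\flat\to Y_{m+1}^\flat$ is a stable equivalence and the union $Y_\infty$ has the extension property with respect to $J$. So the spaces $Y_\infty(S)^H$ are Kan complexes. The maps of the first kind show that $Y_\infty(S)^H\to(Y_\infty(1)^S)^H$ is a weak equivalence, and hence that $Y_\infty^\flat$ is special.

The space $W=Y_\infty(1)^H$ is nonempty and carries a homotopy associative and commutative sum. By the maps of the second kind, all its translations are homotopy equivalences. So $\pi_0W$ is a group. Translation by a point of its neutral component is a homotopy idempotent equivalence, hence homotopic to the identity. Thus $W$ is a grouplike H-space, and the localization of the homology of $W^+=Y^\flat_\infty(1^+)^H$ at $\pi_0$ is the homology of $W$. By the group completion theorem, $W\to(\Omega^\infty E)^H$ is a homology isomorphism of grouplike H-spaces, hence a weak equivalence.

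So $\alpha$ is represented by a map $\partial\Delta^{n+1}\to W$, which lands in some $Y_m(1)^H$. Attach the cell $G/H\times y(1)\times\Delta^{n+1}$ to $Y_m$ along it. The spectrum of the resulting finite complex is the homotopy pushout of
\[
\Sigma^\infty G/H^+\longleftarrow\Sigma^\infty(G/H\times S^n)^+\longrightarrow E,
\]
which is the cofiber of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: finite}]
If $M$ is finite, then $NM$ is level equivalent to the homotopy colimit of the nerves of its finitely many Boolean subrings. The skeleton filtration is finite, and its quotients are finite wedges of objects $G^+\wedge_H(S^k\wedge\Gamma^T)$. By the Wirthm\"uller isomorphism, $K(M)$ has a cell structure of the required kind.

Conversely, let $E$ have such a cell structure. By Lemmas~\ref{lem: finite complex}, \ref{lem: finite poset} and~\ref{lem: subdivision}, we have $E\simeq Y_F^\flat(\Sph)$ for a flag diagram $F$ on a finite simplicial complex. By Theorem~\ref{thm: hocolim} and Proposition~\ref{prop: top}, we may take $M=U(L(F),0)$.
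\end{proof}

\section{Appendix}

\subsection{An acyclic orthomodular poset}
\label{subsec: acyclic}

\begin{proof}[Proof of Proposition~\ref{prop: Z}]
We paste Boolean algebras along atoms. Let $\ell=36\cdot43$. The atoms are $v_0,\dots,v_\ell$ and $t_0,\dots,t_8$. There are $\ell$ \emph{blocks}
\[
b_i=\{v_i,v_{i+1},t_{i\bmod9}\}\qquad(0\leq i<\ell),
\]
and eleven further blocks obtained as follows. For $0\leq j\leq8$, take the list $(j,j+2,j+4,j+6)$ with its entries reduced modulo $9$ into $\{0,\dots,8\}$. Add the two lists $(0,2,4)$ and $(9,2,4)$. Number all entries consecutively as $r_1,\dots,r_{42}$, and replace $r_m$ by the atom $v_{36m+r_m}$.

The eleven further blocks are pairwise disjoint. If $v_p$ and $v_q$ are distinct atoms in one of them, then $|p-q|\geq27$ and $p-q\not\equiv0,\pm1\pmod9$. It follows that two distinct blocks share at most one atom.

No three blocks meet pairwise in three distinct atoms. Indeed, distinct blocks $b_i$ and $b_j$ meet only if $|i-j|=1$ or $i\equiv j\pmod9$. If two of the pairs among three such blocks are congruent, then all three share the same atom. Otherwise the indices are consecutive and the outer two blocks are disjoint. If one of the three blocks is a further block, then the others are $b_i\ni v_p$ and $b_j\ni v_q$ with $p$, $q$ as above, and these are disjoint.

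Let $Z$ be the union of the Boolean algebras $2^b$ over all blocks $b$. We identify all least elements, all greatest elements and, for each atom $a$, its copies and their complements. By Lemma~\ref{lem: pasting}, $Z$ is a finite orthomodular poset and $NZ=\bigcup_b\Gamma^b$.

Let $\mathcal A$ be the set of atoms, and consider the subobjects
\[
Z_0=(\mathcal A\sqcup\{1\})^+\wedge\Gamma^1\ \subset\ Z_1=\bigcup_{a\in\mathcal A}N\{0,a,a',1\}\ \subset\ NZ.
\]
The quotient $Z_1/Z_0$ is a wedge indexed by $\mathcal A$ whose summands are acyclic by Lemma~\ref{lem: triangular}. The same holds for $(Z_1\cap\Gamma^b)/(Z_0\cap\Gamma^b)$. Moreover, $NZ$ is obtained from $Z_1$ by attaching each $\Gamma^b$ along $Z_1\cap\Gamma^b$. Hence $NZ$ is stably equivalent to the homotopy pushout of
\[
Z_0\longleftarrow\bigvee_b(b\sqcup\{1\})^+\wedge\Gamma^1\longrightarrow\bigvee_b\Gamma^b .
\]
By Lemma~\ref{lem: triangular}, for every $H$ the integral homology of the connective spectrum of $\Phi^HNZ$ consists of the kernel and the cokernel of
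\[
\bigoplus_b\Z\longrightarrow\Z[\mathcal A\sqcup\{1\}],\qquad b\longmapsto\sum_{a\in b}a-[1].
\]
Both groups have rank $\ell+11$, so it suffices to show that the cokernel vanishes.

In the cokernel, the blocks $b_i$ and $b_{i+9}$ give $v_i+v_{i+1}=v_{i+9}+v_{i+10}$. Hence $v_{i+9}-v_i=(-1)^i(v_9-v_0)$, and $v_i$ depends only on $i$ modulo $18$. Comparing the lists for $j$ and $j+2$ modulo $9$ shows that $v_0=\dots=v_8$. These lists and the list $(0,2,4)$ then give $4v_0=[1]=3v_0$, so $v_0=[1]=0$. The last list gives $v_9=0$. Thus all $v_i$ vanish, and by the blocks $b_i$ so do all $t_j$.
\end{proof}

\subsection{Replacing a category by a flag complex}
\label{subsec: subdivision}

\begin{proof}[Proof of Lemma~\ref{lem: subdivision}]
Call a functor $\pi\colon I'\to I$ \emph{good} if, for every functor $W$ from $I$ to sets, the induced functor $\El(W\pi)\to\El(W)$ of categories of elements is a weak equivalence. Good functors are closed under composition. The space $Y_F(S)^H$ is the nerve of $\El(W)$ for the functor $W=\B(S,F(-))^H$ on $I^H$. So we need a functor $\pi$ which is good on all fixed points. We use two constructions, both of which commute with fixed points.

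The first is Segal's unravelled category $I^u$ (cf.~\cite{Segal68}). Its objects are the pairs $(i,n)$ with $n\in\mathbb N$. Its non-identity morphisms $(i,n)\to(j,m)$ are the morphisms $i\to j$, provided that $n<m$. For any category $J$, the projection $J^u\to J$ is a weak equivalence by Quillen's Theorem~A. Indeed, its comma category over $j$ is $(J\downarrow j)^u$, and the inclusion of the part with second coordinate less than $m$ has a cocone with apex $(\id_j,m)$. For the projection $\pi\colon I^u\to I$ we have $\El(W\pi)=\El(W)^u$, so $\pi$ is good.

For the second, let $J$ be a poset or an unravelled category. Every nondegenerate simplex of its nerve has distinct vertices. These simplices form a poset $\sd J$ under the face relation, with a last vertex functor $\pi\colon\sd J\to J$. The nerves of $\El(W\pi)$ and $\El(W)$ are the unions of their parts over the closed simplices $\sigma\in\sd J$, and each simplex lies in a least such part. The chain $\sigma$ and the poset of its faces have greatest elements, so both parts deformation retract to $W(\pi\sigma)$. As in Lemma~\ref{lem: cover}, it follows that $\pi$ is good.

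If $J$ is a poset, then $\sd J$ is the face poset of the order complex of $J$, which is flag. For general $I$ we take the composite $\sd\sd I^u\to I$, with the vertex $(i,0)$ over an object $i$. This is natural, since the functors induced on unravelled categories preserve non-identity morphisms. For a finite poset $I$ we take $\sd I\to I$.
\end{proof}

\end{document}
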